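\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mechanism}[theorem]{Mechanism}

\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\Var}{{\bf Var}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\epsilon}
\newcommand{\T}{\mathbb T}

\begin{document}
\title{Truthful Super-Fair Division Without Exact Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of a theorem of Mossel and
  Tamuz: a cake can be divided among $k$ players by a mechanism that is
  truthful in expectation, always gives a truthful player at least
  $1/k$, and gives her more than $1/k$ in expectation unless all the
  measures coincide. The original proof rests on the existence
  theorems of Neyman and of Dubins and Spanier, and on an approximation
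  lemma for Borel partitions. Ours needs none of these. It consists of
  one identity for a quadratic scoring rule and one application of
  Chebyshev's inequality.

  The conclusion is also stronger. The truth is a player's only optimal
  declaration, and when the measures differ she receives more than
  $1/k$ in every outcome.
\end{abstract}

\section{Introduction}
Suppose that $k$ players share a cake, and that each values its slices
by a probability measure known only to her. The players declare
measures to a referee, who then divides the cake. One would like the
referee's rule to reward honesty, to secure $1/k$ for every honest
player, and to let everyone profit when tastes differ.

The main result of Mossel and Tamuz~\cite{MT} is that a randomized rule
can do all three. In this paper we prove it from first principles.

\subsection{Background}
Given non-atomic probability measures $\mu_1,\ldots,\mu_k$, call a
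partition $C_1,\ldots,C_k$ {\em fair} if $\mu_i(C_i)\geq 1/k$ for all
$i$, {\em super-fair} if all these inequalities are strict, and {\em
exact} if $\mu_i(C_j)=1/k$ for all $i$ and $j$. Exact partitions exist
by a theorem of Neyman~\cite{Neyman}, a close relative of Lyapunov's
convexity theorem. Dubins and Spanier~\cite{DS} deduced from Lyapunov's
theorem that super-fair partitions exist unless all the measures are
equal.

The mechanism of~\cite{MT} proposes a random partition into finite
unions of rational intervals. It accepts the proposal if it is
super-fair for the declared measures, and otherwise hands out the parts
of an exact partition in random order. (This fallback was found
independently by Chen et al.~\cite{CLPP}.) The analysis has three
ingredients. Neyman's theorem supplies the fallback, the theorem of
Dubins and Spanier supplies a super-fair Borel partition, and a lemma
based on outer regularity approximates that partition by rational
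intervals. For the second ingredient one can use instead a construction
of Woodall~\cite{Woodall}, but we know of no earlier proof that avoids
the first. Br\^anzei and Miltersen~\cite{BM} obtain truthfulness in
expectation without exact partitions, but their outcomes are only
approximately fair.

\subsubsection{Truthfulness and scoring rules}
Our source of truthfulness is a known one. Kilgour and
Gerchak~\cite{KG} and Lambert et al.~\cite{Lambert} elicit forecasts by
paying each forecaster according to the difference between her score
and the average score. Freeman, Pennock and Vaughan~\cite{FPV} (see
also~\cite{FWVP}) showed that such rules are fair and strictly truthful
mechanisms for dividing finitely many homogeneous goods.
Formula~\eqref{eq:shares} below is this rule, applied with the
continuous ranked probability score~\cite{MW}.

The plan of first choosing truthful fractional shares, and then a
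lottery that realizes them fairly, is also established; see Aziz and
Ye~\cite{AY} and Babaioff, Feige and Manaker Morag~\cite{BFM}. So is
the use of independent random choices on small cells, as in approximate
purification~\cite{AKRRW} and in the ``random scheme'' of~\cite{MT} for
indivisible goods.

\subsection{Our Results}
We work in the setting of~\cite[Section 2.2.2]{MT}. There are $k\geq2$
players, the cake is $[0,1)$, and slices are Borel sets. A {\em
measure} always means a non-atomic Borel probability measure on the
cake. Player $i$ has a true measure $\mu_i$ and declares a measure
$\nu_i$. A {\em mechanism} assigns to the declarations a random
partition $C_1,\ldots,C_k$ of the cake, and player $i$ receives $C_i$.

\begin{theorem}\label{thm:main}
  There is a mechanism with the following properties, for every player
  $i$, every true measure $\mu_i$, and all declarations of the other
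  players.
  \begin{enumerate}
  \item[(a)] The expected utility $\E[\mu_i(C_i)]$ is maximized by
    declaring $\nu_i=\mu_i$, and by no other declaration.
  \item[(b)] If $\nu_i=\mu_i$ then $\mu_i(C_i)\geq 1/k$ in every
    outcome. If moreover the declarations are not all equal, then
    $\mu_i(C_i)>1/k$ in every outcome.
  \end{enumerate}
\end{theorem}

This contains the main result of~\cite{MT}, which does not assert
uniqueness in (a), and which gives the strict inequality in (b) only in
expectation. We do not revisit that paper's results on risk
minimization, deterministic mechanisms or indivisible goods.

The simplification comes from a dichotomy. If the declarations are all
equal, there is only one measure to divide evenly, which is easy. If
they are not, the scoring rule leaves {\em every} player a surplus over
$1/k$, and this surplus can absorb a small rounding error. So we never
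have to divide two different measures exactly. The rounding does not
disturb incentives, because it preserves the probability with which
each point goes to each player.

\section{A Continuous Truthful Mechanism}
\subsection{Shares from Scores}
For a measure $\nu$ and $t\in[0,1]$ let $F_\nu(t)=\nu([0,t))$. This
function determines $\nu$, and it is continuous since $\nu$ has no
atoms. Hence
\[
  d(\mu,\nu)=\int_0^1\big(F_\mu(t)-F_\nu(t)\big)^2\,dt
\]
is zero if $\mu=\nu$ and positive otherwise. Define the {\em loss} of
$\nu$ at a point $x$ of the cake by
\[
  \ell_\nu(x)=\int_0^1\big(F_\nu(t)-\one_{\{x<t\}}\big)^2\,dt .
\]
Then $0\leq\ell_\nu\leq1$, and $|\ell_\nu(x)-\ell_\nu(y)|\leq|x-y|$
because the two integrands lie in $[0,1]$ and differ only for $t$
between $x$ and $y$. If $x$ is drawn from $\mu$, then $\one_{\{x<t\}}$
has mean $F_\mu(t)$ and variance $F_\mu(t)(1-F_\mu(t))$. Therefore
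\begin{equation}\label{eq:score}
  \int\ell_\nu\,d\mu=d(\mu,\nu)+\int_0^1F_\mu(t)\big(1-F_\mu(t)\big)\,dt,
\end{equation}
where the last term does not depend on $\nu$.

Given declarations $\nu_1,\ldots,\nu_k$, let the {\em share} of player
$i$ at $x$ be
\begin{equation}\label{eq:shares}
  p_i(x)=\frac1k+\frac1{k^2}\sum_{j\neq i}
  \big(\ell_{\nu_j}(x)-\ell_{\nu_i}(x)\big).
\end{equation}
The shares are continuous in $x$, they sum to one, and each is at least
$1/k-(k-1)/k^2>0$.

\subsection{The Mechanism}
Place a roulette wheel at each point $x$ of the cake. The wheel is the
circle $\T=\mathbb R/\mathbb Z$, divided into the arcs
\[
  J_i(x)=\Big[\sum_{j<i}p_j(x),\ \sum_{j\leq i}p_j(x)\Big),
  \qquad i=1,\ldots,k.
\]
The pointer of this wheel starts at a position $\theta(x)$, and all the
pointers are then turned through the same angle $u$. Formally, an {\em
offset} is a Borel function $\theta:[0,1)\to\T$, and for $u\in\T$ it
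defines the partition
\[
  C_i(u)=\{x:\ u+\theta(x)\in J_i(x)\},\qquad i=1,\ldots,k.
\]

\begin{mechanism}\label{mech:wheel}
  From the declarations, compute the shares~\eqref{eq:shares} and fix
  an offset $\theta$ as in Proposition~\ref{prop:fair} below. Draw $U$
  uniformly from $\T$, and give $C_i(U)$ to player $i$.
\end{mechanism}

\subsubsection{Truthfulness}
The choice of offset has no effect on incentives.

\begin{proposition}\label{prop:truth}
  For all declarations, every offset and every measure $\mu$,
  \begin{equation}\label{eq:utility}
    \E[\mu(C_i(U))]=\int p_i\,d\mu
    =\frac1k+\frac1{k^2}\sum_{j\neq i}\big(d(\mu,\nu_j)-d(\mu,\nu_i)\big).
  \end{equation}
  Consequently Mechanism~\ref{mech:wheel} satisfies part (a) of
  Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
  For every $x$ the point $U+\theta(x)$ is uniform on $\T$, so
  $\P[x\in C_i(U)]=p_i(x)$. The set $\{(x,u):x\in C_i(u)\}$ is Borel,
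  and so Fubini's theorem gives the first equality. The second follows
  from~\eqref{eq:score} and~\eqref{eq:shares}. Now take $\mu=\mu_i$.
  The declaration $\nu_i$ enters~\eqref{eq:utility} only through
  $-\frac{k-1}{k^2}\,d(\mu_i,\nu_i)$, which is zero if $\nu_i=\mu_i$
  and negative otherwise.
\end{proof}

\subsubsection{Super-fair division}
We are thus free to choose the offset for the sake of fairness. The
next lemma says that it can be chosen so that no player ever falls much
below her declared expectation.

\begin{lemma}\label{lem:offset}
  For all declarations and every $\eps>0$ there is an offset such that
  $\nu_i(C_i(u))>\int p_i\,d\nu_i-\eps$ for all $i$ and all $u\in\T$.
\end{lemma}

A random step function will do; the short calculation is in
Appendix~\ref{app:offset}.

\begin{proposition}\label{prop:fair}
  If the declarations are all equal, there is an offset with
  $\nu_i(C_i(u))=1/k$ for all $i$ and $u$. Otherwise there is an offset
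  with $\nu_i(C_i(u))>1/k$ for all $i$ and $u$.
\end{proposition}
\begin{proof}
  Suppose that everyone declares $\nu$. Then
  $J_i(x)=[\frac{i-1}k,\frac ik)$ for all $x$. Take $\theta=F_\nu$
  modulo one. Since $F_\nu$ is continuous, $F_\nu(x)$ is uniform on
  $[0,1]$ when $x$ is drawn from $\nu$. So for each $u$ the point
  $u+\theta(x)$ is uniform on $\T$, and $\nu(C_i(u))=1/k$.

  Otherwise, each $\nu_i$ differs from some $\nu_j$.
  Then~\eqref{eq:utility} with $\mu=\nu_i$ gives
  \begin{equation}\label{eq:surplus}
    \int p_i\,d\nu_i-\frac1k=\frac1{k^2}\sum_{j\neq i}d(\nu_i,\nu_j)>0
    \qquad\text{for all } i.
  \end{equation}
  Apply Lemma~\ref{lem:offset}, with $\eps$ the smallest of these $k$
  numbers.
\end{proof}

For a player with $\nu_i=\mu_i$ this is part (b), and so
Theorem~\ref{thm:main} is proved.

\subsection{Two Further Consequences}
Neither of the following is needed above.

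\paragraph{Rational partitions.}
The technical core of~\cite{MT} is its Theorem 2.8, which amounts to
the following statement. It too follows directly
from~\eqref{eq:surplus}.

\begin{proposition}
  If $\mu_1,\ldots,\mu_k$ are not all equal, then some super-fair
  partition consists of finite unions of half-open intervals with
  rational endpoints.
\end{proposition}
\begin{proof}
  Form the shares with $\nu_i=\mu_i$, and note that
  $|p_i(x)-p_i(y)|\leq|x-y|$. Independently for $a=0,\ldots,n-1$, give
  $I_a=[\frac an,\frac{a+1}n)$ to a random player, choosing $i$ with
  probability $p_i(a/n)$. The utility of player $i$ has mean within
  $1/n$ of $\int p_i\,d\mu_i>1/k$. Its variance is at most
  $\sum_a\mu_i(I_a)^2\leq\max_a\mu_i(I_a)$, which tends to zero because
  $F_{\mu_i}$ is uniformly continuous. By Chebyshev's inequality the
  partition is super-fair with probability tending to one as
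  $n\to\infty$.
\end{proof}

\paragraph{Other cakes.}
Theorem~\ref{thm:main} holds for non-atomic probability measures on any
space whose $\sigma$-algebra is generated by countably many sets
$B_1,B_2,\ldots$. Indeed, let $\varphi=\sum_{n\geq1}3^{-n}\one_{B_n}$.
The measurable sets are exactly the preimages under $\varphi$ of Borel
subsets of $[0,1)$, so distinct measures have distinct images. The
images are non-atomic, since a fiber of $\varphi$ with positive measure
would be an atom. Run the mechanism on the images and pull the
partition back.

\appendix
\section{Existence of a good offset}\label{app:offset}

\begin{proof}[Proof of Lemma~\ref{lem:offset}]
  Fix an integer $m\geq3/\eps$, and divide $\T$ into the $m$ {\em grid
  arcs} $[\frac rm,\frac{r+1}m)$. As the functions $F_{\nu_i}$ are
  uniformly continuous, we can cut the cake into finitely many
  intervals $I$ with $\nu_i(I)\leq 1/(2km^3)$ for all $i$. Let $\theta$
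  be constant on each of these intervals, with values drawn
  independently and uniformly from
  $\{0,\frac1m,\ldots,\frac{m-1}m\}$. For a player $i$ and a grid arc
  $A$ put
  \[
    Z_{i,A}=\nu_i\big(\{x:\ A+\theta(x)\subseteq J_i(x)\}\big).
  \]
  Observe that $\nu_i(C_i(u))\geq Z_{i,A}$ for every $u\in A$.

  For fixed $x$, the arc $A+\theta(x)$ is a uniformly random grid arc.
  At most two grid arcs meet $J_i(x)$ without being contained in it, so
  $J_i(x)$ contains at least $mp_i(x)-2$ grid arcs. Hence
  \[
    \E[Z_{i,A}]\geq\int p_i\,d\nu_i-\frac2m .
  \]
  The intervals $I$ make independent contributions to $Z_{i,A}$, each
  lying in $[0,\nu_i(I)]$. Hence
  \[
    \Var[Z_{i,A}]\leq\sum_I\nu_i(I)^2\leq\frac1{2km^3}.
  \]
  By Chebyshev's inequality, the event
  $Z_{i,A}\leq\E[Z_{i,A}]-1/m$ has probability at most $1/(2km)$. There
  are $km$ pairs $(i,A)$, so some $\theta$ avoids all these events. For
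  this $\theta$, any player $i$, any $u$, and the grid arc $A$
  containing $u$,
  \[
    \nu_i(C_i(u))\geq Z_{i,A}>\int p_i\,d\nu_i-\frac3m
    \geq\int p_i\,d\nu_i-\eps. \qedhere
  \]
\end{proof}

\end{document}
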